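\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\unif}{\mathrel{\overset{?}{=}}}
\newcommand{\cst}[1]{\mathsf{#1}}
\newcommand{\bv}{\operatorname{bv}}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\seq}[1]{\overline{#1}}

\title{Regular Complete Sets of Higher-Order Unifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show how to present infinite sets of higher-order unifiers by finite automata whose edges are labeled with bindings. Our algorithm takes a problem of any order and a bound on the number of projections used for the variables that are not Miller patterns. It always terminates, and its automaton generates unifiers that subsume every unifier within the bound. Imitations, abstractions, pattern variables, and the types of auxiliary variables remain unrestricted. The core of the proof is a finite description of all solutions of a system of context equations, which extends to trees a fundamental result on word equations. We derive two decidability results and show that, without the bound, a suitable automaton need not exist.
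\end{abstract}

\section{Introduction}

Higher-order unification problems often have infinitely many incomparable solutions. For instance, $\lambda x.\,G\,(\cst f\,x)\unif\lambda x.\,\cst f\,(G\,x)$ is solved by $G\mapsto\lambda x.\,\cst f^i\,x$ for every $i$, and none of these unifiers is an instance of another. A procedure that lists a complete set of unifiers (CSU), such as that of Jensen and Pietrzykowski~\cite{JP76} or that of Vukmirovi\'c, Bentkamp, and Nummelin~\cite{VBN21}, must run forever on this input. Outside the fragments with finite CSUs, a theorem prover has to accept nontermination or cut off its search. As future work, the authors of~\cite{VBN21} propose another way out: to describe infinite CSUs by regular grammars.

Finite descriptions have been available for special classes, notably problems with a regular search tree~\cite{Zai85}, certain cyclic second-order problems~\cite{Lib15}, matching up to order four~\cite{CJ97}, and word equations~\cite{Pla06,DJP16,CDE16}. Two large decidable classes go beyond them: context unification~\cite{Jez19} and bounded higher-order unification~\cite{SS05}. Their decision procedures look for one solution. To our knowledge, no finite description of all solutions was known for either.

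We prove that a finite description can be computed for every problem, at every order, once a single quantity is bounded (Section~\ref{sec:regular}). This quantity is the number of occurrences of bound variables in the values of the non-pattern variables. In the language of unification procedures, it is the number of projections. The result concerns full unification, so flex-flex pairs are solved as well. Three obstacles must be overcome.

First, a description of all solutions cannot discard the parts of a solution that are irrelevant to solvability. For context equations, we combine Je\.z's recompression with automata that turn such parts into fresh variables (Section~\ref{sec:procedure}).

Second, a finite automaton uses finitely many types, whereas unifiers may contain variables with any number of arguments. Encoding these by binary symbols preserves solvability but destroys the instance relation. We show that the number of arguments that are really needed is bounded by the size of the problem (Section~\ref{sec:completeness}).

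Third, higher-order unifiers contain binders of arbitrary types, and pattern variables may use their arguments arbitrarily often. We show that both can be reduced to finitely many cases, each of which is a context problem (Section~\ref{sec:orders}).

It follows that unifiability within the bound is decidable, as is the question whether a system of context equations has finitely many solutions. The bound is necessary: we give a third-order problem for which no automaton generates a CSU (Section~\ref{sec:limits}).

\section{Background}

We work in the simply typed $\lambda$-calculus over finitely many base types. In a type $\tau_1\to\dots\to\tau_m\to\beta$, where $\beta$ is a base type, the $\tau_i$ are the \emph{argument types}. The \emph{size} of the type is one plus the sum of their sizes. Terms are taken modulo $\alpha\beta\eta$ and represented by $\eta$-long $\beta$-normal forms.

We read a normal form as a tree with two sorts of nodes. An \emph{application node} is labeled by a head (a constant, free variable, or bound variable) and has the arguments of that head as its children. An \emph{abstraction node} is labeled by a whole nonempty prefix $\lambda\seq z$ and has one child. It is \emph{vacuous} if no variable of $\seq z$ occurs below it. A node is \emph{plain} if it is a vacuous abstraction or an application whose head is a constant or a free variable. We write $\bv(t)$ for the number of application nodes of $t$ whose head is a bound variable. When $t$ is built by Huet's bindings~\cite{Hue75}, each of these nodes is produced by one projection.

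Substitutions replace free variables without capture and compose by $(\varrho\sigma)t=\varrho(\sigma t)$. A \emph{problem} $E$ is a finite set of constraints $s\unif t$ between terms of equal type without loose bound variables. Its free variables are the \emph{unknowns}, and all other free variables are \emph{auxiliary}. A \emph{unifier} is a substitution $\theta$ on the unknowns with $\theta s=\theta t$ for all constraints. It is an \emph{instance} of $\sigma$ if, for some $\varrho$, we have $\theta F=\varrho\sigma F$ for all unknowns $F$. A \emph{CSU} is a set of unifiers of which every unifier is an instance. Replacing unknowns and constants in the values by new variables, we may assume that the values of a unifier contain no unknowns, and no constants except those of $E$.

\begin{defi}\label{def:bounded}
An unknown is a \emph{pattern variable} of $E$ if, at each of its occurrences, its arguments are $\eta$-equivalent to distinct bound variables whose binders do not lie inside an argument of an unknown. A unifier $\theta$ is \emph{$k$-bounded} if $\bv(\theta F)\le k$ for every unknown $F$ that is not a pattern variable.
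\end{defi}

Unknowns of base type are pattern variables, and so are all unknowns of a pattern problem in the sense of Miller~\cite{Mil91}. Every unifier is $k$-bounded for some $k$.

\section{Regular Sets of Unifiers}\label{sec:regular}

\begin{defi}
A \emph{binding automaton} consists of a finite set of \emph{working variables}, which includes the unknowns, and a finite directed graph with a start node and some accepting nodes. Each edge is labeled by a substitution that maps only working variables. The other free variables in the labels are \emph{parameters}.

A path from the start node to an accepting node, with labels $\delta_1,\dots,\delta_l$, \emph{generates} the restriction of $\delta_l'\cdots\delta_1'$ to the unknowns. Here $\delta_i'$ is $\delta_i$ with its parameters renamed to variables used nowhere else on the path. The set of all substitutions generated by an automaton is called \emph{regular}.
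\end{defi}

Thus parameters behave like the fresh variables of an ordinary binding.

\begin{exa}
Consider the constraints
\[
\lambda x.\,G\,(\cst f\,x)\unif\lambda x.\,\cst f\,(G\,x),\qquad
\lambda x.\,H\,x\unif\lambda x.\,G\,(\cst g\,(G\,x)).
\]
Take an edge labeled $H\mapsto\lambda x.\,G\,(\cst g\,(G\,x))$, then a loop labeled $G\mapsto\lambda x.\,\cst f\,(G\,x)$, and finally an edge labeled $G\mapsto\lambda x.\,x$. This automaton generates all the unifiers, namely
$\{G\mapsto\lambda x.\,\cst f^i\,x,\ H\mapsto\lambda x.\,\cst f^i\,(\cst g\,(\cst f^i\,x))\}$ for $i\ge0$.
The values of $H$ do not form a regular tree language. It is therefore essential that a binding replaces all occurrences of a variable in the same way.
\end{exa}

Our main result is the following.

\begin{thm}\label{thm:main}
Given a higher-order unification problem $E$ and a number $k$, one can compute a binding automaton such that
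\begin{enumerate}
\item every generated substitution is a unifier of $E$;
\item every $k$-bounded unifier of $E$ is an instance of a generated substitution;
\item some substitution is generated if and only if $E$ has a $k$-bounded unifier.
\end{enumerate}
\end{thm}

Letting $k=0,1,2,\dots$ yields a complete unification procedure in which every stage terminates and may return infinitely many unifiers at once. If some $k$ bounds all unifiers of $E$, or merely the members of some CSU, then stage $k$ returns a CSU.

The idea of the proof is that a bounded unifier consists of a small skeleton, which carries the bound variables, and of large pieces that merely pass their arguments along. There are finitely many skeletons, and for each of them the pieces are the solutions of a context problem. We treat context problems first.

\section{The Procedure for Context Problems}\label{sec:procedure}

Fix a finite set $\mathcal S$ of types, called \emph{sorts}. We consider well-sorted first-order trees. Each symbol has a \emph{profile} $(\tau_1,\dots,\tau_m;\tau)$ of sorts, where $m\ge0$ is its arity. A symbol is a \emph{letter}, an \emph{unknown}, or \emph{frozen}. There are infinitely many letters and unknowns of each profile.

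A \emph{context} of profile $(\tau_1,\dots,\tau_m;\tau)$ is a tree of sort $\tau$ built from letters, unknowns, and holes $\square_1,\dots,\square_m$ of sorts $\tau_1,\dots,\tau_m$, in which each hole occurs exactly once. A context without unknowns is a \emph{value}. The value $\square$ is \emph{empty}. A \emph{morphism} maps finitely many letters or unknowns to contexts of their profiles, and acts on trees homomorphically. It never deletes or duplicates a subtree.

We may read a letter or unknown as a free variable of type $\tau_1\to\dots\to\tau_m\to\tau$, and a context $p$ as $\lambda\seq\square.\,p$. Morphisms are then substitutions, and can label binding automata.

A \emph{context problem} $C$ consists of finitely many equations between trees and a finite set of unknowns, which includes those in the equations. A \emph{solution} is a morphism that maps these unknowns to values and makes the two sides of each equation identical. Values may use any letters, but no frozen symbols. Ordinary context unification is the case with one sort, no frozen symbols, and unknowns of arity at most one.

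\begin{thm}\label{thm:context}
Given $\mathcal S$ and a context problem $C$, one can compute in exponential time a binding automaton, labeled by morphisms, that generates only solutions of $C$. Their values consist of letters of $C$ and parameters. Every solution has the form $\varrho\sigma$, where $\sigma$ is generated and $\varrho$ maps parameters to values.
\end{thm}

\subsection*{States and Steps}

The \emph{initial tuple} $W_0$ lists the two sides of each equation, followed by a \emph{register} $X(\square_1,\dots,\square_m)$ for each unknown $X$. Inside a tuple, the holes of the registers count as frozen constants. Let $n$ be the number of nodes of $W_0$, and put
\[
B=n^2(n+4),\qquad D=34B^2 .
\]
Fix a finite \emph{pool} that contains the letters and unknowns of $W_0$, as well as $D+1$ letters and $D$ unknowns of each profile of arity at most $n$.

A \emph{state} is a tuple with at most $D$ nodes, over the pool and the frozen symbols of $W_0$, whose components have the same sorts as those of $W_0$. It is \emph{solved} if it contains no unknowns, the two sides of each equation are identical, and each register is a value of the profile of its unknown.

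A \emph{step} from $W$ to $W'$ is a pair $(\varphi,h)$ of morphisms such that $\varphi$ maps the unknowns of $W$ to contexts, $h$ maps the letters of $W'$ to values, and
\[
\varphi W=hW'.
\]
The step is \emph{small} if $\varphi W$ has at most $D$ nodes. It is a \emph{chain step} if there is a unary letter $a$ such that
\begin{itemize}
\item each $\varphi X$ has the form $a^iX'a^j\square$, $a^i\square$, or $a^iX'$, where $X'$ is an unknown; and
\item each $hc$ is a power $a^\ell\square$, or a single letter applied to the holes in order.
\end{itemize}

Over the pool, there are finitely many small steps. There are infinitely many chain steps, but they have finitely many \emph{forms}, where a form specifies everything except the exponents. For a fixed form, $\varphi W=hW'$ holds if and only if two conditions are met. The tuples must coincide when all $a$-nodes are contracted, which does not depend on the exponents. Moreover, the $a$-chains immediately above corresponding nodes must have equal lengths, which is a system of linear equations in the exponents.

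The solutions in $\mathbb N$ of such a system are the vectors $b+\sum_v n_v v$ with $n_v\in\mathbb N$. Here $b$ is one of the finitely many minimal solutions, and $v$ ranges over the finitely many minimal nonzero solutions of the homogeneous system. The entries of these vectors are at most exponential in the size of the system~\cite{Pot91}.

\subsection*{The Automaton}

The automaton reads steps backwards. Its nodes include a start node and all states, and $W_0$ is the only accepting node. For a state $W$, let $r_W$ map the pool letters that do not occur in $W$ to distinct parameters. The edges are as follows, where all steps are over the pool.

\begin{description}
\item[\textsf{Start}] For each solved state $W$, there is an edge from the start node to $W$. Its label maps each unknown of $C$ to its register in $W$.
\item[\textsf{Small}] For each small step $(\varphi,h)$ from $W$ to $W'$, there is an edge from $W'$ to $W$ labeled $r_Wh$.
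\item[\textsf{Loop}] For each form of chain step from $W$ to $W'$ and each minimal solution $b$, there is a new node. Let $a^{\ell_1},\dots,a^{\ell_s}$ be the powers in $h$, and let $b_j$ and $v_j$ denote the coordinates that belong to $\ell_j$. The node is entered from $W'$ by an edge labeled $h$, with each $a^{\ell_j}$ replaced by a new letter $P_j$. For each $v$, it has a loop labeled $\{P_j\mapsto P_ja^{v_j}\square\}_j$. It is left towards $W$ by an edge labeled $r_W\{P_j\mapsto a^{b_j}\square\}_j$.
\end{description}

The working variables are the unknowns of $C$, the pool letters, and the $P_j$. On the letters of $W'$, the paths from $W'$ to $W$ through a \textsf{Loop} node compose to exactly the morphisms $r_Wh$ for which some $(\varphi,h)$ is a chain step. Every accepting path thus follows a sequence of small steps and chain steps in reverse, and conversely.

Since $D$ is polynomial in $n$, there are at most exponentially many pool symbols, states, small steps, and forms. The linear systems have polynomial size, so their minimal solutions can be found by exhaustive search. Hence the automaton is computable in exponential time.

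\begin{lem}\label{lem:sound}
Every generated morphism is a solution whose values consist of letters of $C$ and parameters.
\end{lem}

\begin{proof}
Consider a path from the start node that begins with the solved state $W^*$ and ends in a state $W$. Let $\gamma$ be the composition of its labels after the first. We claim that $\gamma W^*=\theta W$ for some $\theta$ that maps the unknowns of $W$ to values made of letters of $W$ and parameters. This is trivial for the path with one edge.

Suppose that $\gamma W^*=\theta'W'$, and extend the path along a step $(\varphi,h)$ from $W$ to $W'$. Let $\tilde h=r_Wh$, with new parameters. Put $\theta''X=\tilde h\theta'X$ for the unknowns of $W'$, and $\tilde\varphi X=r_W\varphi X$ for the unknowns of $W$. Since $r_W$ fixes the letters of $W$,
\[
\tilde h\gamma W^*=\tilde h\theta'W'=\theta''\tilde hW'=\theta''r_W\varphi W=\theta''\tilde\varphi W.
\]
This proves the claim, with $\theta X=\theta''\tilde\varphi X$.

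For $W=W_0$, the registers show that $\theta$ is the generated morphism. The equations hold in $W^*$, and therefore in $\gamma W^*=\theta W_0$.
\end{proof}

\section{Proof of Completeness}\label{sec:completeness}

It remains to show that every solution is an instance of a generated one. We first reduce the arities of its letters. Then we compress it while keeping the tuple small.

A \emph{direction} of a node in a value is an index $j$ such that the $j$th subtree of the node contains a hole.

\begin{lem}\label{lem:arity}
Every solution $\theta$ has the form $\varrho\theta'$, where $\theta'$ is a solution whose letters have arity at most $n$, and $\varrho$ maps letters to values and fixes the letters of $W_0$.
\end{lem}

\begin{proof}
Let $T=\theta W_0$, and call a letter \emph{foreign} if it does not occur in $W_0$. For an occurrence $o$ of $X$ in $W_0$ and a node $p$ of $\theta X$ with a foreign label, let $T(o,p)$ be the subtree of $T$ at the corresponding copy of $p$. Every subtree of $T$ with a foreign root has this form. We regard these subtrees as trees, not as positions. Let $\approx$ be the least equivalence on them such that $T(o,p)\approx T(o',p)$ whenever $o$ and $o'$ are occurrences of the same unknown. Observe that $T(o,p)$ and $T(o',p)$ have the same root and can differ only in the directions of $p$.

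For a class $Q$, let $J_Q$ be the set of all directions of all nodes $p$ such that some $T(o,p)$ is in $Q$. The members of $Q$ have the same root $Z$. For $j\notin J_Q$, they also have the same $j$th subtree, and this subtree consists of letters only.

We claim that $|J_Q|\le n$. Let $u$ be a member of $Q$ with the fewest nodes, and let $j\in J_Q$. Follow a sequence of generating pairs of $\approx$ from $u$ to a member witnessing $j\in J_Q$, and stop as soon as a node with direction $j$ is involved. Up to this point, the $j$th subtree has not changed. We obtain $o_j$ and $p_j$ such that $T(o_j,p_j)\in Q$, the node $p_j$ has direction $j$, and $T(o_j,p_j)$ has the same $j$th subtree as $u$. Choose a hole in the $j$th subtree of $p_j$. This hole determines an edge of $W_0$, leading from $o_j$ to one of its children.

Suppose that distinct indices $j$ and $j'$ determine the same edge. Then $o_j=o_{j'}$, and $p_j$ and $p_{j'}$ lie on the path from the root to the same hole. They are distinct nodes, because the path leaves them in different directions. Say $p_j$ is the higher one. Then $T(o_j,p_{j'})\in Q$ lies within the $j$th subtree of $T(o_j,p_j)$, which is a proper subtree of $u$. This contradicts the choice of $u$. As $W_0$ has fewer than $n$ edges, the claim follows.

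Introduce a letter $Z_Q$ of arity $|J_Q|$. Let $\varrho Z_Q$ be $Z$ applied to holes at the indices in $J_Q$ and to the common subtrees at the other indices. Define a function $\alpha$ on the subtrees of $T$ by
\[
\alpha(Z(u_1,\dots,u_m))=Z_Q\bigl((\alpha u_j)_{j\in J_Q}\bigr)\quad\text{if }Z(u_1,\dots,u_m)\in Q,
\]
and homomorphically at roots that are not foreign. Obtain $\theta'X$ from $\theta X$ as follows: relabel each foreign node $p$ by $Z_Q$, where $Q$ is the class of $T(o,p)$, and delete its subtrees outside $J_Q$. The class does not depend on $o$, and no hole is deleted. Induction on the trees gives $\varrho\theta'=\theta$ and $\theta'W_0=\alpha T$. Since $\alpha$ is a function on trees, $\theta'$ solves the equations.
\end{proof}

From now on, all symbols have arity at most $n$. A node is \emph{special} if it is not labeled by a letter. An edge is \emph{reducible} if both of its ends are letters and either the child is a leaf or both ends are unary. Its \emph{kind} is $(f,i,g)$ if it leads from an $f$-node to its $i$th child, labeled $g$.

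\begin{lem}\label{lem:count}
A tuple with at most $B$ components, at most $B$ special nodes, and $e$ reducible edges has at most $4e+13nB$ letter nodes.
\end{lem}

\begin{proof}
Let $e_0$ reducible edges end in a leaf, and let $e_1=e-e_0$. Every leaf is special, a root, a child of a special node, or the end of a reducible edge. So the number $L$ of leaves is at most $e_0+3nB$. At most $L$ nodes have two or more children. Exactly $e_1$ unary letter nodes have a unary letter as their child. The child of any other unary letter node is a leaf, branching, or special, so there are at most $2L+B$ of these. The total is at most $4L+B+e_1\le4e+13nB$.
\end{proof}

\subsection*{Recompression}

We now transform a tuple $W$ together with a morphism $\theta$ that maps its unknowns to values. We start from $W_0$ and a solution, and always write $T=\theta W$. The first rule is applied once.

\begin{description}
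\item[\textsf{Split}] In each value $\theta X$ with $m\ge1$ holes, keep the holes and the nodes with at least two directions. Replace each hole-free subtree of a kept node by a new nullary unknown, and each maximal nonempty piece that remains by a new unary unknown. Substitute the resulting context for $X$ in $W$, and give the new unknowns the values they replace. Nullary unknowns are left unchanged.
\end{description}

The context substituted for $X$ has at most $m-1$ letters, $(m-1)n$ nullary unknowns, and $2m-1$ unary unknowns. The resulting tuple $W_1$ therefore has at most $n+(n+3)(n-1)\le n(n+4)$ nodes, and $T$ is unchanged. All unknowns now have arity at most one and nonempty values. These two properties will be maintained.

An edge of $T$ is \emph{crossing} if it is neither an edge between two letters or frozen symbols of $W$ nor an edge inside one copy of a value. A kind is \emph{crossing} if some reducible crossing edge has that kind. A value \emph{begins with} the label of its root. A unary value \emph{ends with} $(f,i)$ if its hole is the $i$th child of an $f$-node.

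A \emph{round} chooses the kind $(f,i,g)$ of some reducible edge of $T$. If this kind is crossing, we apply the appropriate one of the next three rules, which are due to Je\.z~\cite{Jez19}. They move letters from the values into $W$ without changing $T$. An unknown keeps its name when its value is shortened, and it is deleted when its value becomes empty.

\begin{description}
\item[\textsf{Pair}] ($f\ne g$ are unary.) Replace $X$ by $gX$ for every unknown whose value begins with $g$. Then replace $X$ by $Xf$ for every unary unknown whose remaining value ends with $(f,1)$.
\item[\textsf{Chain}] ($f=g=a$.) Move the longest $a$-prefix of every value into $W$, and then the longest $a$-suffix of every remaining unary value.
\item[\textsf{Leaf}] ($g$ is nullary.) Replace by $g$ every nullary unknown whose value is $g$. Then consider every unary $X$ such that $X(g)$ occurs in the tuple and $\theta X$ ends with $(f,i)$. Replace it by $X(f(Y_1,\dots,\square,\dots,Y_m))$, with the hole at index $i$. The $Y_j$ are new nullary unknowns whose values are the siblings of the hole. We say that $X$ \emph{owns} them.
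\end{description}

\begin{lem}\label{lem:uncross}
After the rule is applied, the chosen kind is not crossing.
\end{lem}

\begin{proof}
In a crossing edge, the child is the root of a copy of a value, or the parent is the node above the hole in a copy of a unary value.

After \textsf{Pair}, a value that begins with $g$ lies directly below a $g$ that was moved out of it, and $g\ne f$. Symmetrically, a value that ends with $(f,1)$ lies directly above an $f$. After \textsf{Chain}, no value begins with $a$ or ends with $(a,1)$.

After \textsf{Leaf}, a value can begin with the leaf $g$ only if it is the value of a new $Y_j$. The parent of $Y_j$ is an $f$-node of the tuple, and $j\ne i$. The only other possibility is a subtree $X(g)$ of the tuple such that the value of $X$ ends with $(f,i)$. Replacing unary unknowns creates no subtree of the form $X(g)$, so the rule would have replaced this $X$ and put $f$ below it.
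\end{proof}

Every round concludes with the following rule.

\begin{description}
\item[\textsf{Compress}] If $f\ne g$, contract each edge of kind $(f,i,g)$ into one node, labeled by a new letter $c$. These edges have no nodes in common. If $f=g=a$, replace each maximal chain $a^\ell$ with $\ell\ge2$ by a new letter $a_\ell$. Do this in the tuple and in all values.
\end{description}

Let $\varphi$ be the replacement of unknowns made in the round, which is the identity if the kind was not crossing. Let $h$ map each new letter to the context it abbreviates. The new tuple $W'$ satisfies $\varphi W=hW'$. By Lemma~\ref{lem:uncross}, each contracted edge or maximal chain of $T$ lies entirely in $\varphi W$ or entirely in one copy of a value. Hence the new tuple $T'=\theta'W'$ is the result of compressing $T$ itself. In particular, $T=hT'$, the equations still hold in $T'$, and $T'$ has fewer nodes than $T$. No arity exceeds $n$.

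\begin{lem}\label{lem:special}
Every tuple obtained from $W_1$ by these rules has at most $B$ special nodes.
\end{lem}

\begin{proof}
The rules do not change the frozen nodes, and never increase the number of occurrences of an existing unknown. The only new unknowns are the owned ones. If $X$ owns $Y$ and both are present, then $Y$ occurs below every occurrence of $X$. This holds when $Y$ is created, and all rules preserve it.

When $X$ acquires new unknowns, one of its occurrences has the argument $g$. So all unknowns that $X$ owned earlier have disappeared. Thus at most $n-1$ unknowns owned by $X$ are present at any time, and none has more occurrences than $X$ has in $W_1$. This gives at most $n\cdot n(n+4)=B$ special nodes.
\end{proof}

\begin{lem}\label{lem:derivation}
Let $\theta$ be a solution whose letters have arity at most $n$. There are tuples $W_0,\dots,W_l$ with at most $D$ nodes, and morphisms $\varphi_t,h_t$ for $t<l$, with the following properties. Restricting $h_t$ to the letters of $W_{t+1}$ makes $(\varphi_t,h_t)$ a small step or a chain step from $W_t$ to $W_{t+1}$. The tuple $W_l$ is solved, and
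\[
\theta W_0=h_0\cdots h_{l-1}W_l .
\]
These tuples and steps need not be over the pool.
\end{lem}

\begin{proof}
Begin with \textsf{Split}, which is a small step where $h_0$ is the identity. Then perform rounds as long as $T$ has a reducible edge. This process terminates because $T$ shrinks.

Let $N$ be the number of letter nodes of $W$, and suppose that $d$ edges of $W$ have the chosen kind. If the kind is not crossing, the round leaves at most $N-d$ letter nodes. Otherwise, it leaves at most $N-d+2B$. Indeed, \textsf{Pair} and \textsf{Leaf} add at most two letters for each occurrence of an unknown, and \textsf{Chain} adds at most two chains, each of which is compressed to at most one node.

If $N\le29B^2$, choose any kind that occurs in $T$. If $N>29B^2$, then $W$ has more than $4B^2$ reducible edges, by Lemmas~\ref{lem:count} and~\ref{lem:special}. If one of them has a kind that is not crossing, choose that kind. Otherwise, observe that $T$ has at most $2B$ crossing edges, hence at most $2B$ crossing kinds. Choose one with $d>2B$. In both cases $N$ decreases.

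It follows that $N\le29B^2+2B$ throughout. For $f\ne g$, the tuple $\varphi W$ has at most $29B^2+5B\le D$ nodes, so the round is a small step. For $f=g$, it is a chain step.

When $T$ has no reducible edge, it has at most $13nB+B\le D$ nodes by Lemma~\ref{lem:count}. Substituting the current values for all unknowns is then a small step from $W$ to $W_l=T$, where $h$ is the identity. The rules never touch the holes of the registers, so $W_l$ is solved. Composing the equalities $T=hT'$ gives the displayed equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:context}]
We have established the running time and soundness. Let $\theta$ be a solution. By Lemma~\ref{lem:arity}, we may assume that its letters have arity at most $n$. Take the sequence from Lemma~\ref{lem:derivation}.

Each $\varphi_tW_t$ contains at most $D+1$ distinct letters, including those of $W_t$. For each $t$ separately, rename these letters and the unknowns of $W_t$ injectively into the pool, leaving $W_0$ unchanged. Do the same for the letters of $W_l$. Since steps may rename symbols, the renamed steps are still small steps or chain steps. They give an accepting path, which generates some $\sigma$. To simplify notation, we keep the old names.

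Write $m_t=h_0\cdots h_{t-1}$. If a parameter is introduced for the letter $c$ on arrival at $W_t$, let $\varrho$ map it to $m_tc$. Let $U_t$ be the image of $W_l$ under the labels on the path from $W_l$ to $W_t$. We claim that the morphism acting as $m_t$ on the letters of $W_t$, and as $\varrho$ on the parameters, sends $U_t$ to $\theta W_0$.

For $t=l$, this is the equation of Lemma~\ref{lem:derivation}. In passing from $U_{t+1}$ to $U_t$, each letter $c$ of $W_{t+1}$ is replaced by $r_{W_t}h_tc$. This context is sent to $m_th_tc=m_{t+1}c$, so the claim is preserved. For $t=0$ we obtain $\varrho U_0=\theta W_0$, and the registers give $\varrho\sigma=\theta$.
\end{proof}

\section{An Extension to All Orders}\label{sec:orders}

We return to a higher-order problem $E$. In the next two lemmas, $\theta$ is a substitution on a set $\mathcal Y$ of unknowns. Its values contain no unknowns and only constants of $E$, and $\sum_{F\in\mathcal Y}\bv(\theta F)\le K$. The \emph{weight} of a term is its total number of occurrences of bound variables and of unknowns of $E$.

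The first lemma removes useless binders and arguments from the types of auxiliary variables. It does not bound the number of arguments of these variables, which is the task of Lemma~\ref{lem:arity}.

\begin{lem}\label{lem:prune}
The substitution $\theta$ is an instance of a substitution $\theta'$ on $\mathcal Y$ such that
\begin{enumerate}
\item every argument type of every auxiliary variable in $\theta'$ has size at most $(K+1)^2$;
\item if $\theta$ unifies $E$, so does $\theta'$;
\item $\theta s$ and $\theta's$ have equal weight for every term $s$ whose free variables are unknowns.
\end{enumerate}
\end{lem}

\begin{proof}
We name the components of the type of an auxiliary variable $Z$ by \emph{addresses}. The variable $Z$ has the address $Z$. If a head has the address $A$, its $i$th argument has the address $A.i$, and the $j$th variable abstracted in that argument has the address $A.i.j$. Call an address \emph{local} if it has the latter form.

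Let $A$ be a local address of a variable $Z$ occurring in $\theta$, and let $\tau$ be the type at $A$. We simplify $\theta$ in two situations:
\begin{enumerate}
\item[(a)] No head in $\theta$ has the address $A$. We put $q=0$.
\item[(b)] Some head has the address $A$, and for some $i$, the $i$th argument of every such head contains no occurrence of a bound variable. Let $u_1,\dots,u_q$ be the distinct terms among these arguments.
\end{enumerate}
Replace $Z$ by a new variable $Z'$. Its type has, in place of the component $\tau$ at $A$, a sequence of $q$ components, each equal to $\tau$ without its $i$th argument type. Accordingly, replace each binder $z$ with the address $A$ by $q$ binders $z_1,\dots,z_q$. Replace each application of $z$ with $i$th argument $u_l$ by the application of $z_l$ to the other arguments. Call the result $\theta_1$.

In the $\eta$-long form of $Z$, the variable $z$ with the address $A$ is passed exactly once as an argument. Pass instead the $q$ terms
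\[
\lambda\seq y.\,z\,y_1\dots y_{i-1}\,u_l\,y_{i+1}\dots y_m\qquad(1\le l\le q),
\]
and adjust the types of the enclosing variables. This gives a term of the type of $Z'$. Let $\pi$ map $Z'$ to this term. Applied to a normal form, $\pi$ undoes the replacement just described. In particular, $\pi\theta_1=\theta$.

The $u_l$ have weight zero, so $\pi$ preserves weights. Moreover, $\pi$ is injective on terms that do not contain $Z$. Such a term can be recovered from its image from the root downwards, because the $i$th argument of a head with the address $A$ determines $l$. Hence $\theta_1$ satisfies (2) and (3).

Case (b) decreases the number of application nodes in the values. Case (a) preserves this number and decreases the total size of the types of the auxiliary variables. So we eventually reach a substitution $\theta'$ to which neither case applies. In $\theta'$, every local address is the address of one of the at most $K$ occurrences of bound variables. Every address $A.i$ with $A$ local belongs to an argument of such an occurrence that itself contains a bound variable, and there are at most $K^2$ such arguments. The size of the $i$th argument type of $Z$ is the number of addresses beginning with $Z.i$. It is therefore at most $1+K+K^2$.
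\end{proof}

Let $\mathcal S$ be the finite set of types whose size is at most the maximum of $(K+1)^2$ and the sizes of the types of the constants, unknowns, and sides of $E$. It is closed under taking components.

A \emph{skeleton} is a substitution on $\mathcal Y$ whose values contain no constants or unknowns, and whose subterms have types in $\mathcal S$. A \emph{filling} of a skeleton maps each of its auxiliary variables to a term $\lambda\seq w.\,p$. Here $p$ is a nonempty tree of plain nodes with types in $\mathcal S$, with additional leaves $\seq w$ that occur exactly once each. The $w_i$ are the holes of $p$; in this description they are not $\eta$-expanded.

To apply a filling to a normal form, one simply replaces nodes by the corresponding trees $p$. No further reduction takes place. Weights are preserved, and an abstraction is vacuous afterwards if and only if it was vacuous before.

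\begin{lem}\label{lem:skeleton}
From $E$, $\mathcal Y$, and $K$, one can compute a finite set of skeletons with the following property. For every $\theta$ as above, the substitution $\theta'$ of Lemma~\ref{lem:prune} equals $\varrho\kappa$ on $\mathcal Y$, for some $\kappa$ in this set and some filling $\varrho$.
\end{lem}

\begin{proof}
By induction from the root, all subterms of the values of $\theta'$ have types in $\mathcal S$. In each value, mark the following nodes: the applications with a bound head, those children of them that are abstractions, the nonvacuous abstractions, and the root if it is an abstraction.

The unmarked nodes are plain. Each maximal connected set of them has an application at its root, and hence has a base type. Replace it by a new auxiliary variable, applied to the subterms that hang below it. This defines $\kappa$ and $\varrho$.

There are at most $K$ applications with a bound head and at most $K$ nonvacuous abstractions. The arities of bound variables are limited by $\mathcal S$. Each new variable is at a root or is a child of a marked node, and its children are marked. So the number of nodes of $\kappa$ has a computable bound. Up to renaming, only finitely many skeletons are this small.
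\end{proof}

Next, we show that pattern variables need no bound of their own. We use Miller's algorithm~\cite{Mil91}, which computes a most general unifier of every unifiable pattern problem by three sorts of operations. It decomposes or deletes constraints. It prunes, replacing a variable by a new one that takes some of its arguments. Finally, it eliminates a variable $P$ by the binding $P\mapsto\lambda\seq y.\,t$, where $\lambda\seq x.\,P\,\seq y\unif\lambda\seq x.\,t$ is a current constraint and $P$ does not occur in $t$.

\begin{lem}\label{lem:patterns}
From $E$ and $k$, one can compute a number $K$ such that every $k$-bounded unifier is an instance of a $k$-bounded unifier whose values contain at most $K$ occurrences of bound variables in total.
\end{lem}

\begin{proof}
Let $\theta$ be a $k$-bounded unifier, and let $\theta_0$ be its restriction to the set $\mathcal Y$ of non-pattern unknowns. By Definition~\ref{def:bounded}, the reductions caused by $\theta_0$ never substitute for an argument of a pattern variable. Regarding the auxiliary variables of $\theta_0$ as constants, we find that $\theta_0E$ is a pattern problem, which is solved by the rest of $\theta$. Let $\sigma$ be the most general unifier computed by Miller's algorithm, with the variables in its values renamed to new ones. Then $\theta_0\cup\sigma$ is a $k$-bounded unifier of $E$, and $\theta$ is an instance of it.

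Apply Lemmas~\ref{lem:prune} and~\ref{lem:skeleton} to $\theta_0$, with the bound $k|\mathcal Y|$. The weight of $\theta_0E$ equals that of $\kappa E$, for one of finitely many computable skeletons $\kappa$. So this weight has a computable bound.

During Miller's algorithm, count the occurrences of bound variables and of variables still to be solved, both in the constraints and in the current values of the original pattern variables. The initial count has a computable bound. Decomposition, deletion, and pruning do not increase the count. An elimination replaces each occurrence of $P$ by a renamed copy of $t$, so it increases a count of $c$ to at most $c+c^2$. It also decreases the number of variables to be solved, which no operation increases. Hence there are at most as many eliminations as $E$ has unknowns, and the final count has a computable bound.
\end{proof}

We can now assemble the automaton.

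\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K$ from Lemma~\ref{lem:patterns}, and apply Lemma~\ref{lem:skeleton} to the set of all unknowns. Retain the skeletons $\kappa$ with $\bv(\kappa F)\le k$ for all non-pattern unknowns $F$.

\emph{Construction.} Fix such a $\kappa$. We encode a normal form with named binders as a first-order tree over the sorts $\mathcal S$, node by node:
\begin{itemize}
\item an auxiliary variable of $\kappa$ becomes an unknown;
\item a constant or any other auxiliary variable $a$ becomes a letter $\hat a$;
\item a vacuous abstraction of type $\tau$ becomes a unary letter $\cst{vac}_\tau$;
\item a bound head $z$, or a nonvacuous prefix $\lambda\seq z$, becomes a frozen symbol with that name.
\end{itemize}
Call this encoding $\enc$. The \emph{meaning} of the letters is given by $\mu\hat a=a$ and $\mu\,\cst{vac}_\tau=\lambda w\,\seq z.\,w$.

Normalize $\kappa E$. Fix a finite set of names that contains, for each type, as many names as $\kappa E$ has binders. For each $\alpha$-variant of $\kappa E$ over these names, form the context problem $C$ with the equations $\enc(\kappa s)\unif\enc(\kappa t)$, for $s\unif t$ in $E$. Its unknowns are all the auxiliary variables of $\kappa$. Let $\mu_C$ be the restriction of $\mu$ to the letters of $C$. Its values contain no free variables.

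Take the automaton of Theorem~\ref{thm:context} for $C$. Precede it by an edge labeled $\kappa$, and follow it by an edge labeled $\mu_C$. The required automaton is the union over all these finitely many choices. It generates the substitutions $\sigma=\mu_C\hat\sigma\kappa$, where $\hat\sigma$ is generated for $C$.

\emph{Part (1).} Read the encoded trees as $\lambda$-terms, where letters and unknowns are free variables and frozen symbols are the nodes they name. Then $\mu_C\enc(\kappa s)=\kappa s$. The values of $\hat\sigma$ contain no frozen symbols. Applying $\hat\sigma$ as a morphism therefore captures no variables, and agrees with substitution followed by $\beta$-reduction. Thus
\[
\sigma s=\mu_C\hat\sigma\enc(\kappa s)=\mu_C\hat\sigma\enc(\kappa t)=\sigma t.
\]

\emph{Part (2).} By Lemmas~\ref{lem:prune}--\ref{lem:patterns}, every $k$-bounded unifier is an instance of a unifier $\varrho\kappa$, where $\kappa$ is a retained skeleton and $\varrho$ is a filling. For each constraint $s\unif t$, let $u$ be the common normal form of $\varrho\kappa s$ and $\varrho\kappa t$, with distinct names for all binders.

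Each abstraction node of $\kappa s$ or $\kappa t$ corresponds to exactly one node of $u$. Give it the names used there. After an injective renaming, this is one of the chosen $\alpha$-variants, and it determines a problem $C$. Let $\hat\varrho$ be the morphism that encodes the trees of $\varrho$. These trees are plain, so they are encoded by letters only, and $\mu\hat\varrho=\varrho$ on the variables of $\kappa$. Since fillings preserve vacuity,
\[
\hat\varrho\enc(\kappa s)=\enc(u)=\hat\varrho\enc(\kappa t).
\]
So $\hat\varrho$ solves $C$. By Theorem~\ref{thm:context}, $\hat\varrho=\varrho'\hat\sigma$, where $\hat\sigma$ is generated and $\varrho'$ maps only parameters. For $\sigma=\mu_C\hat\sigma\kappa$ and every unknown $F$, we obtain
\[
\mu\varrho'\sigma F=\mu\varrho'\hat\sigma\kappa F=\mu\hat\varrho\kappa F=\varrho\kappa F.
\]

\emph{Part (3).} One direction follows from (2). Conversely, let $\sigma=\mu_C\hat\sigma\kappa$ be generated. Let $\varepsilon$ map each parameter to a constant function $\lambda\seq y.\,Z_\beta$, where $Z_\beta$ is a new variable of the appropriate base type. Then $\varepsilon\sigma$ is a unifier by (1). Each $\varepsilon\sigma F$ arises from $\kappa F$ by replacing auxiliary variables with plain nodes and possibly discarding subterms. Hence $\bv(\varepsilon\sigma F)\le\bv(\kappa F)$, and $\varepsilon\sigma$ is $k$-bounded.
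\end{proof}

\section{Consequences and Limits}\label{sec:limits}

Part (3) of Theorem~\ref{thm:main} reduces unifiability within the bound to reachability in a finite graph.

\begin{cor}\label{cor:decidable}
It is decidable, given $E$ and $k$, whether $E$ has a $k$-bounded unifier.
\end{cor}

The automata also answer questions that concern all solutions together.

\begin{cor}
Let $\Sigma$ be a finite one-sorted signature with a constant and a symbol of arity at least two. It is decidable whether a system of context equations has finitely many solutions over $\Sigma$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:context}, these solutions arise from the generated ones by replacing parameters with values over $\Sigma$. Each profile has arbitrarily large values. So there are finitely many solutions if and only if no generated morphism contains a parameter and the sizes of the generated morphisms are bounded.

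Along a path, record the number of occurrences of each working variable and the total number of occurrences of parameters. Morphisms neither delete nor duplicate subtrees, so each edge multiplies this vector by a matrix over $\mathbb N$. The first condition thus says that a series recognized by an $\mathbb N$-weighted automaton is zero, and the second that another such series is bounded. The former is a reachability question, and the latter is decidable by Mandel and Simon~\cite{MS77}.
\end{proof}

Without the bound, the automaton cannot be computable, because unifiability is undecidable~\cite{Gol81}. In fact, it need not exist.

\begin{prop}
Some third-order unification problem has no regular CSU.
\end{prop}

\begin{proof}
We use the standard encoding of arithmetic by Church numerals~\cite{Dow01}. The constraint $\lambda f\,x.\,X\,f\,(f\,x)\unif\lambda f\,x.\,f\,(X\,f\,x)$ forces $X$ to be a numeral. Indeed, if $X=\lambda f\,x.\,u$ and $u[f\,x/x]=f\,u$, then either $u=x$, or $u=f\,u'$ for a term $u'$ satisfying the same equation. Addition and multiplication of numerals are definable. By Matiyasevich's theorem~\cite{Mat70}, there is therefore a problem whose unifiers give some unknown $X$ exactly the numerals in an undecidable set $A$.

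Suppose that an automaton generates a CSU for this problem. Numerals contain no free variables, so the generated values of $X$ are exactly those in $A$. To decide whether $m\in A$, interpret each base type by $\{0,\dots,m+1\}$ and each function type by the set of all functions. Interpret the constants and parameters by one fixed element of each type.

Each label induces a computable map on the finite set of valuations of the working variables. A backward search from the accepting nodes therefore computes the denotations of all generated values of $X$. Applied to the truncated successor function and to $0$, the numeral $j$ yields $\min(j,m+1)$. So these denotations tell us whether $m\in A$, a contradiction.
\end{proof}

\begin{rem}
The condition on binders in Definition~\ref{def:bounded} is also necessary. Second-order unification is undecidable with a single, unary function variable $F$~\cite{LV00}. Replace each $F\,t$ by $A\,(\lambda x.\,F\,x)\,t$, and add the constraint $\lambda g\,x.\,A\,g\,x\unif\lambda g\,x.\,g\,x$. Now $F$ is applied only to bound variables, and $\bv(\theta A)=2$ for every unifier $\theta$. If $F$ counted as a pattern variable, Corollary~\ref{cor:decidable} would fail for $k=2$.
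\end{rem}

\section{Discussion and Related Work}

Our result connects three bodies of work.

The first concerns the enumeration of higher-order unifiers. Huet's procedure~\cite{Hue75} leaves flex-flex pairs unsolved, while the procedures of~\cite{JP76,VBN21} solve them. The pragmatic variant in~\cite{VBN21} achieves termination by limiting several sorts of bindings, including imitations. Theorem~\ref{thm:main} shows that a limit on projections alone suffices if the output may be an automaton.

Zaionc~\cite{Zai85} describes unifiers by regular expressions when Huet's search tree is regular. Libal~\cite{Lib12,Lib15} uses regular terms to handle cyclic constraints, and Comon and Jurski~\cite{CJ97} use tree automata for matching up to order four. Infinite CSUs also arise for the deterministic patterns of Niederhauser and Middeldorp~\cite{NM26}, whose procedure enumerates them.

The second concerns decidability under bounds. Schmidt-Schau\ss{} decided bounded second-order unification~\cite{SS04}. Schmidt-Schau\ss{} and Schulz~\cite{SS05} treated all orders, bounding the number of bound variables and abstractions in the unifier. The idea of imposing such a bound is theirs, and it is known that the second-order case reduces to context unification~\cite{Jez19}. Corollary~\ref{cor:decidable} imposes no bound on abstractions or on pattern variables, and Theorem~\ref{thm:main} describes all bounded unifiers.

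The third concerns equations in free monoids and groups. Razborov~\cite{Raz84} described all solutions of equations in free groups, and Plandowski~\cite{Pla06} did so for word equations. Je\.z's recompression~\cite{Jez16} led to descriptions by finite graphs of morphisms, due to Diekert, Je\.z, and Plandowski~\cite{DJP16} and to Ciobanu, Diekert, and Elder~\cite{CDE16}. From this work we borrow the registers, the backward reading of compression steps, and the use of linear systems for chains.

Je\.z also decided context unification~\cite{Jez19}. The popping and compression rules of Section~\ref{sec:completeness} and the ownership argument of Lemma~\ref{lem:special} are his. Our additions are the treatment of absent letters as parameters, the arity bound of Lemma~\ref{lem:arity}, the resulting description of all solutions, and its extension to all orders.

\section{Conclusion}

We showed that the unifiers of any higher-order problem that use boundedly many projections are subsumed by a computable regular set of unifiers, and that pattern variables need not be counted. For context unification, this describes all solutions. For unrestricted unification, it gives a complete procedure whose stages terminate, and no single automaton can replace these stages in general.

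The construction is not a practical algorithm as it stands. It is exponential already for context problems, and the generated sets may be redundant. It would be useful to build only the relevant part of the automaton, and to decide when a finite subset of the generated unifiers is already complete. We also leave open whether a fixed number of parameters suffices for each problem and bound, and whether variables that are bound locally below constants can be exempted from the count.

\end{document}
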